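# A star-shaped polygon with no periodic thinnest covering by translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a star-shaped polygon, as close to a circular disc as desired, such that no thinnest covering of the plane by its translates is invariant under a non-zero translation. We also prove that it is undecidable whether the translative covering density of a rational star-shaped polygon is at most a given rational number. The polygon carries no markings and is never rotated or reflected. This separates coverings from tilings, since a polygonal disc that tiles the plane by translations always admits a lattice tiling. The proof stores Wang tiles in small displacements of the hexagonal covering. Its main tool is a system of narrow slits that checks a relation between three translates at once.

## 1 Introduction

When identical pieces are arranged as economically as possible, the best arrangement is very often a crystal. The classical example for coverings is Kershner's theorem [13]: no covering of the plane by equal circular discs is thinner than the hexagonal one. It is natural to ask how much of this regularity depends on the shape of the piece.

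Local constraints can also forbid periodicity. Berger [4] found finite sets of marked squares that tile the plane only non-periodically, and proved that tileability is undecidable. A single unmarked polygon can force non-periodicity if rotations and reflections are allowed [17]. With one polygon and translations only, the phenomenon disappears: a polygonal disc that tiles by translations also tiles along a lattice [3, 12].

In this paper we keep one polygon and translations only, but we let the translates overlap and ask for a covering of least density. We show that non-periodicity and undecidability then come back, even for star-shaped polygons.

**Coverings by translates.** For centrally symmetric convex discs, some thinnest covering by translates is a lattice covering [8, 2]. The same is conjectured for all convex discs, and it is known for triangles [11] and for quarter-convex discs [18]. Bambah, Dumir and Hans-Gill [1] showed that lattices need not be optimal for star domains. This leaves open whether an optimal covering can at least be chosen periodic.

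Bollobás, Janson and Riordan [6] studied coverings by translates of general sets. For subsets of $\mathbb Z^d$, they asked whether there is always an optimal periodic covering, and suggested that it may be undecidable whether a given efficiency can be achieved. We settle both questions in the Euclidean plane, within the class of star-shaped polygons.

**Relation to other works.** In higher dimensions such phenomena already occur for tilings. Greenfeld and Tao [9] found aperiodic translational tiles in high dimension, and Demaine and Langerman [7] proved undecidability for one connected polycube in dimension three. In $\mathbb Z^2$, tiling by translates of two finite sets is undecidable [19]. Because of [3, 12], no tiling construction can give our result: the optimal coverings have to overlap.

Gummelt [10] forces non-periodic coverings with one decagon, using rotations and markings. For packings, Bezdek and Kertész [5] gave a connected domain for which lattices are not optimal, and Schmitt [16] gave discs with no periodic densest packing by congruent copies. To our knowledge, no connected planar set was previously known to have no periodic thinnest covering by translates.

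Two ingredients of our proof come from earlier work. Bounding the density through the areas of the triangles spanned by the centres goes back to [2]. Storing a symbol in the position of a tile is a familiar device in tiling reductions [14, 9].

### 1.1 Main results

We write $\vartheta(D)$ for the infimum of the densities of coverings by translates of $D$. A covering that attains it is *thinnest*. Precise definitions are in Section 2.

**Theorem 1.1.** *For every $\beta>0$ there is a star-shaped polygon $D$ with the following properties.*

1. *$D$ lies in a circular disc and occupies at least a fraction $1-\beta$ of its area.*
2. *$D$ has a thinnest covering by translates.*
3. *No thinnest covering by translates of $D$ is invariant under a non-zero translation.*

**Theorem 1.2.** *No algorithm decides, given a star-shaped polygon $D$ with rational vertices and a rational number $t$, whether $\vartheta(D)\le t$.*

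Our polygons are not convex, and the conjecture for convex discs is not affected. We also make no claim about packings.

## 2 Definitions and basic properties

### 2.1 Coverings and density

We identify the plane with $\mathbb C$, write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product, and let $Q_k=[-k,k]^2$. A *covering set* for a polygon $D$ is a locally finite set $X$ with $D+X=\mathbb C$. We put
$$d(X)=\liminf_{k\to\infty}\frac{|X\cap Q_k|}{4k^2},\qquad \vartheta(D)=\operatorname{area}(D)\cdot\inf_X d(X).$$
A set is *periodic* if it is invariant under two independent translations.

**Fact 2.1.** *Let $D$ lie in the unit disc and let $X$ be a covering set. Then $X_k=(X\cap Q_{k+1})+2k\,\mathbb Z[i]$ is a periodic covering set. It has at most $|X\cap Q_{k+1}|$ points per period, and it agrees with $X$ in the interior of $Q_{k-1}$.*

Indeed, the translates centred in $Q_{k+1}$ cover $Q_k$. After rescaling, this shows for every polygon that $\vartheta(D)$ is also the infimum over periodic coverings. Hence $\vartheta$ is invariant under invertible linear maps.

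### 2.2 The triangular lattice

Let $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z[\omega]$ and $\rho=1/\sqrt3$. Indices $j$ are taken modulo $3$. The triangles of $\Lambda$ have area $A=\sqrt3/4$, and $d(\Lambda)=2/\sqrt3$. The Voronoi cell $H$ of $\Lambda$ is a regular hexagon of inradius $1/2$. Its vertices are the points $\rho\, n_{\kappa,j}$, where
$$n_{\kappa,j}=-\kappa\, i\,\omega^j,\qquad \kappa\in\{1,-1\}.$$

A triangle of $\Lambda$ with centre $c$ has vertices $v_j=c-\rho\,n_{\kappa,j}$ for one value of $\kappa$, called its *sign*. We have $v_{j-\kappa}-v_{j+\kappa}=\omega^j$, and we say that its *edge of direction $j$* goes from $v_{j+\kappa}$ to $v_{j-\kappa}$. Thus the head of the edge of direction $j$ is the tail of the edge of direction $j+\kappa$.

Let $\ell_j(z)=\langle z,\omega^j\rangle$. This is the coordinate perpendicular to $n_{\kappa,j}$, and $\ell_0+\ell_1+\ell_2=0$.

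**Fact 2.2.** *For all $d_0,d_1,d_2\in\mathbb C$,*
$$\sum_j \operatorname{Im}\big((d_{j-\kappa}-d_{j+\kappa})\,\omega^{-j}\big)=-\kappa\sqrt3\,\sum_j\ell_j(d_j).$$

This holds because the coefficient of $d_j$ inside the imaginary part is $\omega^{-j}(\omega^{-\kappa}-\omega^{\kappa})=-\kappa i\sqrt3\,\omega^{-j}$.

### 2.3 Wang tiles, states and signatures

A *Wang set* $W$ is a finite non-empty set of unit squares with coloured sides. A *tiling* by $W$ is a map $\mathbb Z^2\to W$ in which adjacent squares have the same colour on their common side. By compactness, $W$ tiles the plane if it tiles arbitrarily large squares. We use the following classical results.

**Theorem 2.3** (Berger [4], Robinson [15]). *It is undecidable whether a given Wang set tiles the plane. There is a Wang set that tiles the plane and none of whose tilings is invariant under a non-zero translation.*

Fix a Wang set $W$. A *state* is an element of $S=W\times\mathbb Z/3$. For each $j$ we define a set $R_j$ of pairs of states. A pair $((w,c),(w',c'))$ belongs to $R_j$ if $c'=c+1$ and the following holds:

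- for $j=0$, the square $w'$ may be placed to the right of $w$;
- for $j=1$, the square $w'$ may be placed above $w$;
- for $j=2$, there is no further condition.

Number the states $0,\dots,|S|-1$. The *offset* of the state $s$ with number $k$ is $o(s)=25^k(1+5\omega)$.

A *triple* is a choice of one pair $(s_j,s'_j)\in R_j$ for each $j$. It is *$\kappa$-consistent* if $s'_j=s_{j+\kappa}$ for all $j$, that is, if it comes from an assignment of states to the vertices of a triangle of sign $\kappa$. Its *signature* is
$$\tau=\frac2{\sqrt3}\sum_j\operatorname{Im}\big((o(s'_j)-o(s_j))\,\omega^{-j}\big).$$
Let $F_\kappa$ be the set of signatures of the triples that are not $\kappa$-consistent.

**Lemma 2.4.** *Signatures are integers, and the signature of a $\kappa$-consistent triple does not belong to $F_\kappa$.*

*Proof.* For $z=a+b\omega$, the numbers $\frac2{\sqrt3}\operatorname{Im}(z\omega^{-j})$ are $b$, $-a$ and $a-b$ for $j=0,1,2$. Given a triple and a state $s$, put
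$$\chi_j(s)=[s'_j=s]-[s_j=s]\in\{-1,0,1\}.$$
The state $s$ with number $k$ contributes
$$5^{2k}\big(\chi_2(s)-\chi_1(s)\big)+5^{2k+1}\big(\chi_0(s)-\chi_2(s)\big)$$
to $\tau$. An integer has a unique expansion in base $5$ with digits in $\{-2,\dots,2\}$. So $\tau$ determines each vector $(\chi_0(s),\chi_1(s),\chi_2(s))$ up to adding a constant vector. If this vector contains both $1$ and $-1$, it is determined exactly.

In a $\kappa$-consistent triple the three states $s'_j=s_{j+\kappa}$ have distinct second components. The state $s'_j$ therefore has $\chi_j=1$ and $\chi_{j+\kappa}=-1$. Any triple with the same signature has this state at the same two places, for each $j$, so it is the same triple. ∎

### 2.4 The polygon

Choose an integer $m$ with $|o(s)|\le m$ for all states $s$. All signatures then satisfy $|\tau|\le7m$. Put
$$\theta=\frac{\sqrt3}{10^5\,m},\qquad C=\{z:|\operatorname{Im}z|\le\theta\operatorname{Re}z\}.$$
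Thus $C$ is a narrow closed cone, and we write $C^\circ$ for its interior. Choose a rational number $\eta$ with $0<\eta\le\min(\eta_0,\theta/10)$, where $\eta_0$ is an absolute constant fixed in the appendix. Put
$$\varepsilon=\eta/m,\qquad r=\rho(1+6000\eta),\qquad h=800\sqrt3\,\eta,$$
and choose a rational number $\sigma$ with
$$1-301\eta\le\sigma+r\le1-300\eta. \tag{1}$$
Note that $|\varepsilon\,o(s)|\le\eta$ for every state. All constants implied by $O(\cdot)$ below are absolute.

**Definition 2.5.** The polygon is built from four kinds of pieces.

- The *body* $K$ is any convex polygon with vertices in $\mathbb Q(\omega)$ that contains $(1+6000\eta)H$ and lies in the disc $|z|\le r$.
- For each $j$ and each $(s,s')\in R_j$, with $g=o(s')-o(s)$, there is a *key* of direction $j$. It is the closed triangle
$$\big(-(1-\sigma)\omega^j-\varepsilon g+\omega^jC\big)\cap\{\ell_j\le1/4\}.$$
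- For each $j$ there is a *socket* $\sigma\omega^j+\omega^jC^\circ$, with *axis* $\omega^j$.
- The *slit* with axis $n=n_{\kappa,j}$ and *position* $\lambda$ is $(\rho-h)n+\lambda\omega^j+nC^\circ$. For each $\kappa$ and for $j=1,2$ we use the single position $\lambda=0$. For each $\kappa$ and for $j=0$ we use the positions $\lambda=\kappa\varepsilon\tau/2$ with $\tau\in F_\kappa$.

Sockets and slits are called *notches*. The set $D$ is the union of the body and the keys, with all notches removed.

We will often use the following description of a slit. A point $\rho\,n_{\kappa,j}+u$ lies in the slit with axis $n_{\kappa,j}$ and position $\lambda$ if and only if
$$|\ell_j(u)-\lambda|<\theta\big(h+\langle u,n_{\kappa,j}\rangle\big). \tag{2}$$

**Lemma 2.6.**

1. *Every notch with axis $n$ lies in $nC$. Every key of direction $j$ lies within distance $10^{-3}$ of the line $\mathbb R\omega^j$.*
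2. *$D$ is a simple star-shaped polygon with vertices in $\mathbb Q(\omega)$. It lies in the disc about $0$ of radius $r'=r+303\eta<0.6$.*
3. *By the choice of $m$ and $K$, the fraction of this disc occupied by $D$ can be made arbitrarily close to $1$.*

*Proof.* Slit positions satisfy $|\lambda|\le3.5\eta<\theta(\rho-h)$. So the apex of every notch with axis $n$ lies in $nC^\circ$, and the notch lies in $nC$. A key lies within distance $\theta+2\eta$ of its line. This proves the first item.

The body and the keys are convex and contain $0$ in their interiors. For the keys this follows from $2\eta<\theta(1-\sigma-2\eta)$. Now let $y$ be close to $0$, and let $a+nC^\circ$ be a notch. Since $a-y\in nC^\circ$, a ray from $y$ that enters the notch never leaves it. Hence the compact set $D$ is star-shaped with respect to every point near $0$, and it is a topological disc.

The boundary of $D$ lies on finitely many lines, each passing through two points of $\mathbb Q(\omega)$. So $D$ is a polygon with vertices in $\mathbb Q(\omega)$. The point of a key farthest from $0$ is its tip, at distance at most $1-\sigma+2\eta\le r'$ by (1). This proves the second item.

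Finally, the notches lie in nine sectors of angle $O(\theta)$. So the part of the disc of radius $r'$ missed by $D$ has area at most $\pi r^2-\operatorname{area}(K)+O(1/m)$. ∎

## 3 Roadmap

The intended coverings have one translate near each point $x\in\Lambda$, displaced by $\varepsilon\,o(s)$, where $s$ is the state of $x$ in a Wang tiling. The *covering lemma* says that these translates do cover the plane.

Conversely, $D$ lies in a disc barely larger than those of Kershner's covering. An efficient covering therefore looks like the triangular lattice almost everywhere, and two further lemmas apply in those places.

- The bottom of each socket must be covered by a neighbour. The *edge lemma* says that this neighbour either comes wastefully close or uses a key. In the second case the key names a pair of states.
- The three edges of a triangle might name incompatible states. The *junction lemma* says that three slits, one from each translate, then meet and leave a point uncovered.

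Section 4 states these three lemmas and derives the main results from them by counting areas. Section 5 proves the edge lemma and the junction lemma, and Section 6 proves the covering lemma. The appendix records the order in which the constants are chosen.

## 4 Global reasoning

### 4.1 Conventions

Let $X$ be a covering set for $D$. Take its Euclidean Delaunay subdivision, and triangulate each cell by the diagonals from its lexicographically least vertex. This gives a triangulation of the plane with vertex set $X$, and the construction commutes with translations. Two points of $X$ are *neighbours* if an edge joins them.

Every point of the plane is within distance $r'$ of $X$. So every triangle has circumradius at most $r'$ and diameter less than $1.2$.

Let $\delta>0$ be a small absolute constant. A triangle is *regular* if its three side lengths lie in $[1-\delta,1+\delta]$, and *irregular* otherwise. At most six regular triangles meet at any vertex.

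**Fact 4.1.** *Every triangle has area at most $A+O(\eta)$. There is an absolute constant $c_1>0$ such that every irregular triangle has area at most $A-c_1$.*

Indeed, the triangles of largest area in a disc of radius $\rho$ are the equilateral triangles of side $1$. Since $r'=\rho+O(\eta)$, the first claim follows by scaling. The second follows by compactness once $\eta_0$ is small enough.

A point $p\in X$ is *calm* if all triangles incident to $p$ or to a neighbour of $p$ are regular.

### 4.2 The three local lemmas

**Lemma 4.2** (Edge lemma). *Let $p$ be calm. The points of $X$ within distance $1.7$ of $p$ are $p$ and its six neighbours, and these neighbours lie within $0.01$ of the six points $p\pm\omega^j$. Let $q$ be the neighbour near $p+\omega^j$. Then*
$$|q-p|\le1-300\eta, \tag{3}$$
*or there are $(s,s')\in R_j$ and $\zeta\in C$ with $\operatorname{Re}\zeta\le304\eta$ such that*
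$$q-p=\omega^j(1-\zeta)+\varepsilon\big(o(s')-o(s)\big). \tag{4}$$

An edge between two calm points thus has an orientation $p\to q$ and a direction $j$. We call it *short* if (3) holds, and *keyed* otherwise. For a keyed edge we take the first pair $(s,s')$ satisfying (4), in some fixed order. We say that the edge *names* $s$ at $p$ and $s'$ at $q$.

In (4) we have $|1-\zeta|\le1-\operatorname{Re}\zeta+\theta\operatorname{Re}\zeta\le1$. So a keyed edge has length at most $1+2\eta$.

The regular triangles fall into three classes:

- a *border* triangle has a vertex that is not calm;
- a *short* triangle has three calm vertices and at least one short edge;
- a *keyed* triangle has three calm vertices and three keyed edges.

**Lemma 4.3** (Junction lemma). *At each vertex of a keyed triangle, the two incident edges of the triangle name the same state.*

A point of $X$ is *perfect* if all triangles incident to it are keyed. By Lemma 4.3, the six edges at a perfect point $p$ all name the same state there, which we denote by $s(p)$. A triangle is *perfect* if its three vertices are perfect, and *imperfect* otherwise. These notions commute with translations, and they depend only on the part of $X$ within distance $10$.

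**Lemma 4.4** (Covering lemma). *If $W$ tiles the plane, then $D$ has a covering set $X$ with $d(X)=2/\sqrt3$.*

### 4.3 Counting areas

**Lemma 4.5.** *Let $X$ be a periodic covering set. Suppose that a period cell has area $V$, and that there are $n$ points and $n_{\rm imp}$ imperfect triangles per period. Then*
$$V\le\frac{\sqrt3}2\,n-\frac{\eta}{200}\,n_{\rm imp}.$$

*Proof.* By Euler's formula there are $2n$ triangles per period. Let $n_1,n_2,n_3,n_4$ count, in this order, the irregular, border, short and imperfect keyed triangles per period. Their sum is $n_{\rm imp}$.

We first bound $n_2$ and $n_4$. A point that is not calm is a vertex of an irregular triangle, or shares a regular triangle with such a vertex. So there are at most $3\cdot13\,n_1$ such points per period, and
$$n_2\le234\,n_1.$$
An imperfect keyed triangle has a calm vertex that is not perfect. This vertex also belongs to a border triangle or a short triangle. Hence
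$$n_4\le15(n_2+n_3).$$
In particular $n_{\rm imp}\le4000(n_1+n_3)$.

Now move every perfect point $p$ to $p-\varepsilon\,o(s(p))$, and leave the other points where they are. Each point moves by at most $\eta$. The displacement is periodic, so it induces a piecewise affine map of the torus of degree one. The signed areas of the moved triangles therefore still add up to $V$. We bound them class by class, using that a triangle of perimeter $L$ has area at most $A(L/3)^2$.

- By (4), each edge of a perfect triangle becomes $\omega^j(1-\zeta)$, of length at most $1$. The area is at most $A$.
- The edges of an imperfect keyed triangle have length at most $1+4\eta$ after the move. The area is at most $A+4\eta$.
- A short triangle has perimeter at most $(1-298\eta)+2(1+4\eta)=3-290\eta$ after the move. The area is at most $A-80\eta$.
- A border triangle has area at most $A+O(\eta)$, by Fact 4.1.
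- The vertices of an irregular triangle are not calm and do not move. The area is at most $A-c_1$.

Adding these bounds gives
$$V\le2nA-c_1n_1+O(\eta)\,n_2-80\eta\,n_3+60\eta(n_2+n_3).$$
Since $n_2\le234n_1$, for $\eta_0$ small enough the right side is at most $2nA-20\eta(n_1+n_3)$. The lemma follows. ∎

**Corollary 4.6.** *Every covering set satisfies $d(X)\ge2/\sqrt3$. If every disc of radius $N$ meets an imperfect triangle, then*
$$d(X)\ge\frac2{\sqrt3}\left(1+\frac{\eta}{200\pi(N+2)^2}\right).$$

*Proof.* Apply Lemma 4.5 to the set $X_k$ of Fact 2.1, with $V=4k^2$ and $n\le|X\cap Q_{k+1}|$. Letting $k\to\infty$ gives the first claim.

Under the additional hypothesis, choose one vertex in each imperfect triangle of $X$. The discs of radius $N+2$ about these vertices cover the plane. The imperfect triangles of $X$ lying in $Q_{k-12}$ are also imperfect triangles of $X_k$. Hence
$$n_{\rm imp}\ge\frac{4k^2-o(k^2)}{\pi(N+2)^2},$$
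which gives the second claim. ∎

### 4.4 Conclusion of the proof

A large perfect region contains a large Wang pattern. Suppose that every triangle meeting the disc of radius $N$ about $p\in X$ is perfect, with $N$ large. We define points $p_{a,b}$ for $|a|,|b|\le N/3$. We start from $p_{0,0}=p$, and we require that $p_{a\pm1,b}$ and $p_{a,b\pm1}$ be the neighbours of $p_{a,b}$ near $p_{a,b}\pm1$ and $p_{a,b}\pm\omega$.

The two kinds of steps commute. For instance, by Lemma 4.2, both orders of the two forward steps lead to the unique point of $X$ near $p_{a,b}+1+\omega$. So the points $p_{a,b}$ are well defined, and the neighbours of $p_{a,b}$ correspond to the six neighbours of $a+b\omega$ in $\Lambda$.

The pairs $(s(p_{a,b}),s(p_{a+1,b}))$ lie in $R_0$, and the pairs $(s(p_{a,b}),s(p_{a,b+1}))$ lie in $R_1$. So the first components of the states $s(p_{a,b})$ form a tiling of a square by $W$. We call it the *pattern around $p$*.

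**Theorem 4.7.** *Let $D$ be the polygon built from the Wang set $W$.*

1. *If $W$ tiles the plane, then $\inf_X d(X)=2/\sqrt3$, and the infimum is attained.*
2. *If $W$ does not tile the plane, then $\inf_X d(X)>2/\sqrt3$.*
3. *If a covering set with $d(X)=2/\sqrt3$ is invariant under a non-zero translation, then so is some tiling by $W$.*

*Proof.* The first item follows from Corollary 4.6 and Lemma 4.4.

If $W$ does not tile the plane, there is a square that it does not tile. By the construction above, there is then an $N$, independent of $X$, such that every disc of radius $N$ meets an imperfect triangle. Corollary 4.6 gives the second item.

For the third item, let $X+v=X$ with $v\ne0$. By Corollary 4.6 there are arbitrarily large discs that meet only perfect triangles, and we may centre them at points of $X$. Take one with centre $p$ and radius much larger than $|v|$.

By Lemma 4.2, a calm point at distance more than $1.7$ from $p+v$ has a neighbour that is closer to $p+v$ by at least $1/2$. A calm point at distance at most $1.7$ from $p+v$ is equal or adjacent to it. So $p+v$ is reached from $p$ in at most $2|v|+1$ steps. That is, $p+v=p_{a,b}$ for some $(a,b)\neq(0,0)$ with $|a|,|b|\le2|v|+1$.

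Translation by $v$ preserves neighbours and states. The pattern around $p$ therefore agrees with its shift by $(a,b)$ wherever both are defined. There are finitely many possible vectors $(a,b)$, so one of them occurs for arbitrarily large patterns. By compactness, $W$ has a tiling of the plane invariant under this vector. ∎

*Proof of Theorem 1.1.* Take the Wang set given by the second part of Theorem 2.3, and choose $m$ and $K$ as in Lemma 2.6(3). Then apply items 1 and 3 of Theorem 4.7. ∎

*Proof of Theorem 1.2.* Given $W$, take $K=(1+6000\eta)H$. The polygon $D$ is then computable from $W$. Let $D'$ be its image under the linear map sending $1$ and $\omega$ to $(1,0)$ and $(0,1)$. It is a star-shaped polygon with rational vertices. Its area $t=\frac2{\sqrt3}\operatorname{area}(D)$ is rational, and $\vartheta(D')=\vartheta(D)$.

By items 1 and 2 of Theorem 4.7, we have $\vartheta(D')\le t$ if and only if $W$ tiles the plane. This is undecidable by Theorem 2.3. ∎

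## 5 Local reasoning

### 5.1 Sockets and keys

*Proof of Lemma 4.2.* The angles of a regular triangle are $60^\circ+O(\delta)$. So exactly six triangles meet at $p$ and at each of its neighbours. Up to errors $O(\delta)$, these triangles form a hexagon of side $2$ in a rotated copy of $\Lambda$ centred at $p$. This hexagon has inradius $\sqrt3>1.7$. For $\delta$ small, the only points of $X$ within distance $1.7$ of $p$ are therefore $p$ and its six neighbours. These neighbours form a regular hexagon up to errors $O(\delta)$.

**The neighbour that covers a socket.** The apex $p+\sigma\omega^j$ of a socket is a limit of points outside $D+p$. Since $X$ is locally finite and $D$ is closed, the apex lies in $D+q$ for some $q\in X$ other than $p$. Put $e=q-p$, so that $\sigma\omega^j-e\in D$.

Write $e=\sigma\omega^j+y$ with $|y|\le r'$. By (1) we have $|e|\le\sigma+r'\le1+3\eta$. So $q$ is a neighbour of $p$, and $|e|\ge1-\delta$. Since
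$$|e|^2=\sigma^2+|y|^2+2\sigma\,\ell_j(y)$$
and $\sigma+r'=1+O(\eta)$, we get $\ell_j(y)\ge r'-O(\delta+\eta)$. Hence
$$e=\omega^j+O\big(\sqrt{\delta+\eta}\big).$$
This fixes the orientation of the hexagon of neighbours. For $\delta$ and $\eta_0$ small, the neighbours lie within $0.01$ of the points $p\pm\omega^j$, and $q$ is the one near $p+\omega^j$.

**The two cases.** If $|\sigma\omega^j-e|\le r$, then $|e|\le\sigma+r\le1-300\eta$, which is (3).

Otherwise $\sigma\omega^j-e$ lies outside the body, so it lies in a key. This point is within $0.01$ of $-(1-\sigma)\omega^j$, so the key has direction $j$ by Lemma 2.6(1). Thus
$$\sigma\omega^j-e=-(1-\sigma)\omega^j-\varepsilon g+\omega^j\zeta,$$
where $\zeta\in C$ and $g=o(s')-o(s)$ for some $(s,s')\in R_j$. This is equation (4).

It remains to bound $x=\operatorname{Re}\zeta$. We have
$$r<|\sigma\omega^j-e|\le|1-\sigma-x|+\theta x+2\eta.$$
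The key is cut off at $\ell_j=1/4$, so $x\le1-\sigma+1/4+2\eta<1$. If $x\ge1-\sigma$, the right side is at most $1/4+\theta+4\eta<r$, which is impossible. So $x<1-\sigma$, and (1) gives $(1-\theta)x<303\eta$. Hence $x\le304\eta$. ∎

### 5.2 Slits

*Proof of Lemma 4.3.* By Lemma 4.2, a keyed triangle is close to a translate of a triangle of $\Lambda$, of some sign $\kappa$. Number its vertices $p_0,p_1,p_2$ as in Section 2.2. By (4),
$$p_{j-\kappa}-p_{j+\kappa}=\omega^j+\varepsilon g_j-\omega^j\zeta_j,\qquad g_j=o(s'_j)-o(s_j),$$
where $(s_j,s'_j)$ is the pair named by the edge of direction $j$. We must show that this triple is $\kappa$-consistent. Suppose it is not, so that its signature $\tau$ belongs to $F_\kappa$. We will find an uncovered point.

Let $c$ be the centroid of the triangle, and write
$$p_j=c-\rho\,n_{\kappa,j}+d_j.$$
Then $d_0+d_1+d_2=0$ and $d_{j-\kappa}-d_{j+\kappa}=\varepsilon g_j-\omega^j\zeta_j$. The last expression has modulus at most $307\eta$, so $|d_j|\le205\eta$.

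Put $\mu=\sum_j\ell_j(d_j)$. Fact 2.2 gives
$$-\kappa\sqrt3\,\mu=\frac{\sqrt3}2\,\varepsilon\tau-\sum_j\operatorname{Im}\zeta_j.$$
Since $|\operatorname{Im}\zeta_j|\le304\,\theta\eta$, it follows that
$$\left|\mu+\frac{\kappa\varepsilon\tau}2\right|\le527\,\theta\eta. \tag{5}$$

Let $w$ be the point with $\ell_1(w)=\ell_1(d_1)$ and $\ell_2(w)=\ell_2(d_2)$. Then $|w|\le410\eta$. Put $z=c+w$ and $u_j=w-d_j$, so that
$$z-p_j=\rho\,n_{\kappa,j}+u_j,\qquad |u_j|\le615\eta.$$
Because $h>1385\eta$, the right side of (2) with $u=u_j$ exceeds $770\,\theta\eta$ for each $j$.

For $j=1,2$ we have $\ell_j(u_j)=0$, so $z-p_j$ lies in the slit with axis $n_{\kappa,j}$ and position $0$. For $j=0$, the relation $\ell_0+\ell_1+\ell_2=0$ gives $\ell_0(u_0)=-\mu$. By (5), $z-p_0$ lies in the slit with axis $n_{\kappa,0}$ and position $\kappa\varepsilon\tau/2$. This slit was removed from $D$, because $\tau\in F_\kappa$. So $z$ belongs to none of the three translates $D+p_j$.

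By Lemma 4.2 applied to $p_0$, every other point of $X$ is at distance more than $1$ from $z$. Since $r'<0.6$, no translate covers $z$. This is a contradiction. ∎

## 6 From Wang tilings to coverings

*Proof of Lemma 4.4.* Take a tiling by $W$. To the point $x=a+b\omega\in\Lambda$, assign the state $s(x)$ consisting of the square at $(a,b)$ and the residue of $a+b$ modulo $3$. Then $(s(x),s(x+\omega^j))\in R_j$ for all $x$ and $j$. Put
$$p(x)=x+\varepsilon\,o(s(x)),\qquad X=\{p(x):x\in\Lambda\}.$$
Clearly $d(X)=2/\sqrt3$. We show that every point $z$ of the plane is covered.

Since $H$ has inradius $1/2$, the body $K$ contains every point within distance $3000\eta$ of $H$. Choose $x\in\Lambda$ with $z\in H+x$. Then $z-p(x)\in K$. So $D+p(x)$ covers $z$ unless $z-p(x)$ lies in a notch. There are two cases.

**The point lies in a socket.** Let $\omega^j$ be the axis of the socket, and put
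$$q=p(x+\omega^j)=p(x)+\omega^j+\varepsilon g,\qquad g=o(s(x+\omega^j))-o(s(x)).$$
Then
$$z-q\in-(1-\sigma)\omega^j-\varepsilon g+\omega^jC,\qquad \ell_j(z-q)\le-\tfrac12+\eta.$$
So $z-q$ lies in a key, and its direction is within $1^\circ$ of $-\omega^j$. The axis of every notch makes an angle of at least $30^\circ$ with $-\omega^j$. By Lemma 2.6(1), $z-q$ lies in no notch. Hence $z\in D+q$.

**The point lies in a slit.** Let $n$ be the axis of the slit. Then $\langle z-x,n\rangle>\rho-h-\eta$. The hexagon $H+x$ has angle $120^\circ$ at its vertex $c=x+\rho n$. So $w=z-c$ satisfies
$$|w|\le2(h+\eta)\le2774\eta.$$

The point $c$ is the centre of a triangle of $\Lambda$. Let $\kappa$ be its sign and $v_0,v_1,v_2$ its vertices. Put $d_j=\varepsilon\,o(s(v_j))$ and $u_j=w-d_j$. Then
$$z-p(v_j)=\rho\,n_{\kappa,j}+u_j,\qquad|u_j|\le2775\eta.$$
Each of these three points lies in $K$. By Lemma 2.6(1), the only notches that can contain $z-p(v_j)$ are slits with axis $n_{\kappa,j}$.

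Suppose that none of the three translates $D+p(v_j)$ covers $z$. Then (2) holds for each $u_j$, with positions $\lambda_1=\lambda_2=0$ and $\lambda_0=\kappa\varepsilon\tau'/2$ for some $\tau'\in F_\kappa$.

The pairs of states along the three edges of the triangle form a $\kappa$-consistent triple. Let $\tau$ be its signature. By Fact 2.2,
$$\sum_j\ell_j(u_j)=-\sum_j\ell_j(d_j)=\frac{\kappa\varepsilon\tau}2.$$
Adding the three inequalities (2) therefore gives
$$\frac\varepsilon2\,|\tau-\tau'|<3\theta(h+2775\eta)<12500\,\theta\eta.$$
Hence $|\tau-\tau'|<25000\,\theta m<1$. Both numbers are integers, so $\tau=\tau'\in F_\kappa$. This contradicts Lemma 2.4, and $z$ is covered. ∎

## Appendix: order of the constants

The first three constants do not depend on the Wang set.

1. We choose $\delta$ so that at most six regular triangles meet at a vertex, and so that the errors $O(\delta)$ and $O(\sqrt\delta)$ in Section 5.1 fit the tolerances of Lemma 4.2.
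2. We choose $c_1>0$ from $\delta$, as in Fact 4.1.
3. We choose a rational $\eta_0\le\delta$ small enough for Fact 4.1, for Lemma 4.2 and for the last step of Lemma 4.5.

Given $W$, we then choose $m$, $\theta$, $\eta$, $\sigma$ and $K$ in this order, as in Section 2.4. Since $\eta_0$ is one fixed rational number, these choices can be made by an algorithm.

## References

1. R. P. Bambah, V. C. Dumir and R. J. Hans-Gill. Covering by star domains. *Indian J. Pure Appl. Math.* 8, 1977.
2. R. P. Bambah and C. A. Rogers. Covering the plane with convex sets. *J. London Math. Soc.* 27, 1952.
3. D. Beauquier and M. Nivat. On translating one polyomino to tile the plane. *Discrete Comput. Geom.* 6, 1991.
4. R. Berger. The undecidability of the domino problem. *Mem. Amer. Math. Soc.* 66, 1966.
5. A. Bezdek and G. Kertész. Counter-examples to a packing problem of L. Fejes Tóth. In *Intuitive Geometry*, Colloq. Math. Soc. János Bolyai 48, 1987.
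6. B. Bollobás, S. Janson and O. Riordan. On covering by translates of a set. *Random Structures Algorithms* 38, 2011. arXiv:0910.3815.
7. E. D. Demaine and S. Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392, 2026.
8. L. Fejes Tóth. Some packing and covering theorems. *Acta Sci. Math. (Szeged)* 12, 1950.
9. R. Greenfeld and T. Tao. A counterexample to the periodic tiling conjecture. *Ann. of Math.* 200, 2024.
10. P. Gummelt. Penrose tilings as coverings of congruent decagons. *Geom. Dedicata* 62, 1996.
11. J. Januszewski. Covering the plane with translates of a triangle. *Discrete Comput. Geom.* 43, 2010.
12. R. Kenyon. Rigidity of planar tilings. *Invent. Math.* 107, 1992.
13. R. Kershner. The number of circles covering a set. *Amer. J. Math.* 61, 1939.
14. N. Ollinger. Tiling the plane with a fixed number of polyominoes. In *LATA 2009*, Lecture Notes in Comput. Sci. 5457, 2009.
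15. R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. *Invent. Math.* 12, 1971.
16. P. Schmitt. Disks with special properties of densest packings. *Discrete Comput. Geom.* 6, 1991.
17. D. Smith, J. S. Myers, C. S. Kaplan and C. Goodman-Strauss. An aperiodic monotile. *Comb. Theory* 4, 2024.
18. K. Sriamorn and F. Xue. On the covering densities of quarter-convex disks. *Discrete Comput. Geom.* 54, 2015.
19. Undecidability of tiling the plane by translations of two tiles. arXiv:2612.28486, 2026.
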